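\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\area}{\operatorname{area}}
\newcommand{\os}{\mathcal{O}}
\newcommand{\oht}{\mathcal{OH}_\theta(P)}
\newcommand{\rcht}{\mathcal{RH}_\theta(P)}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\title{Minimum-area restricted-orientation hulls under rotation:\\ arbitrary angles, output sensitivity, and matching lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a planar set $P$ of $n$ points and a set $\os$ of $k\ge2$ lines through the origin, and let $\pi-\Theta$ be the largest angle between consecutive lines. We look for the rotation of $\os$ that minimizes (or maximizes) the area of the $\os$-hull of $P$. Alegr\'ia-Galicia, Orden, Seara, and Urrutia solved this problem in $O(n\log n)$ time for the rectilinear hull, and in $O(kn\log n)$ time and $O(kn)$ space when $\Theta\ge\frac\pi2$. Let $h$ be the number of points that are vertices of the hull for some rotation, and let $\mu=\min\{n,\pi/\Theta\}$. We prove:
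(1)~For every $\os$, the problem can be solved in $O(\mu n\log h+kh\log\min\{k,h\})$ time and $O(n+k)$ space.
(2)~For the rectilinear hull the time is $O(n\log h)$. This is optimal even if only the value of the minimum area is required, and $h$ cannot be replaced by the size of the optimal hull.
(3)~Under the Orthogonal Vectors Hypothesis, computing the minimum area requires both $(kn)^{1-o(1)}$ and $(\mu n)^{1-o(1)}$ time in the worst case.
\end{abstract}

\section{Introduction}\label{sec:intro}

The convex hull of a point set $P$ is what remains of the plane after all open half-planes that avoid $P$ are removed. Removing open axis-parallel quadrants instead gives the \emph{rectilinear convex hull} of Ottmann et al.~\cite{ottmann}. More generally, a set $\os$ of $k$ lines determines $2k$ wedges, and removing their empty translates gives the \emph{$\os$-hull}; see Fink and Wood~\cite{fink} for the underlying notion of convexity. These hulls may be disconnected, and they change when the lines are rotated. We write $\rcht$ and $\oht$ for the hulls after a rotation by $\theta$.

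Bae et al.~\cite{bae} asked for the angle that minimizes the area of $\rcht$, and found it in $O(n^2)$ time. Alegr\'ia-Galicia et al.~\cite{aosu} reduced the time to $O(n\log n)$, building on the unoriented maxima of Avis et al.~\cite{avis} and on a sweep of D\'iaz-B\'a\~nez et al.~\cite{fitting}. They also minimized the area of $\oht$ in $O(kn\log n)$ time and $O(kn)$ space, provided that the smallest aperture $\Theta$ of the wedges is at least $\frac\pi2$. For $\Theta<\frac\pi2$, which includes every pair of non-perpendicular lines, they maintain the boundary in $O(k\frac n\Theta\log n)$ time but do not optimize the area. Related work deals with the $\Theta$-guarded region~\cite{guarded}, bichromatic separation~\cite{separating}, and three dimensions~\cite{threeD}. To our knowledge, the bounds of~\cite{aosu} are the best known for the area problem.

\subsection{Our work}

We remove the condition on $\Theta$, reduce the space to linear, and make the time depend on the number $h$ of points that appear as vertices during the rotation. We then prove matching lower bounds.

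The algorithm in~\cite{aosu} finds the overlaps between opposite staircases by intersecting chains of circular arcs, and its analysis needs $\Theta\ge\frac\pi2$. In Section~\ref{sec:oh} we instead view an overlap as a split of a sorted list of points into a prefix and a suffix. This gives a table of linear size that describes all wedges containing a given direction, whatever their apertures. Five tables suffice for all the wedges of aperture at least $\frac\pi2$, and at most two wedges are narrower. Under duality, the overlap part of a table is the zone of a line, and our way of computing it is essentially that of Wang~\cite{wang}. The output-sensitive step combines ideas of Clarkson~\cite{clarkson} and Chan~\cite{chan} with Matou\v sek's partition theorem~\cite{matousek}.

Section~\ref{sec:rh} gives unconditional lower bounds for the rectilinear hull, in the spirit of Kirkpatrick and Seidel~\cite{ks}. Section~\ref{sec:ov} gives two reductions from Orthogonal Vectors. As in earlier reductions for problems under translation~\cite{bn,emd}, one continuous parameter selects a pair of vectors. The main difficulty here is to make the rest of the area independent of the selected pair.

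\subsection{Our contributions}

With $\mu=\min\{n,\pi/\Theta\}$, our results are the following.

\begin{itemize}
\item For any set $\os$ of $k$ lines, an $\os$-hull of minimum (or maximum) area over all rotations can be computed deterministically in $O(\mu n\log h+kh\log\min\{k,h\})$ time and $O(n+k)$ space (Theorem~\ref{thm:main}). In the range $\Theta\ge\frac\pi2$ of~\cite{aosu}, the time is $O(n\log n+kn\log\min\{k,n\})$ even when $h=n$.

\item A minimum-area rectilinear hull can be computed in $O(n\log h)$ time, and algebraic computation trees need $\Omega(n\log h)$ time to compute its area (Theorem~\ref{thm:rh}). They need $\Omega(n\log n)$ time even on inputs whose optimal hulls have seven vertices (Theorem~\ref{thm:seven}).

\item Under the Orthogonal Vectors Hypothesis, neither $kn$ nor $\mu n$ can be improved by a polynomial factor, for any polynomial relation between the parameters (Theorem~\ref{thm:ov}). In particular, no near-linear algorithm exists even for two arbitrary lines. These bounds are conditional, and leave open whether logarithmic factors can be saved.
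\end{itemize}

All our lower bounds concern the minimization problem.

\section{\boldmath $\os$-hull of a point set}\label{sec:oh}

\subsection{Definitions}

We use a real RAM with square roots and represent angles by unit vectors. We assume $n,k\ge2$. The lines of $\os$ are given sorted, with directions $\varphi_1<\dots<\varphi_k<\varphi_1+\pi$. Put $\varphi_{i+k}=\varphi_i+\pi$, $\alpha_i=\varphi_{i+1}-\varphi_i$, and $\Theta=\min_i(\pi-\alpha_i)$. Let $\os_\theta$ be $\os$ rotated by $\theta$.

For $0<t-s<\pi$, let $C(s,t)$ be the closed wedge with apex at the origin formed by the directions in $[s,t]$. The wedges of $\os_\theta$ are
\[
C_i=C(\theta+\varphi_{i+1},\,\theta+\varphi_{i+k}),\qquad i=1,\dots,2k.
\]
The wedge $C_i$ has aperture $\pi-\alpha_i$, and $C_{i+k}=-C_i$ is its \emph{opposite}. A set is \emph{$P$-free} if it misses $P$. Since $P$ is finite, removing all $P$-free open translates of these wedges leaves
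\[
\oht=\{x\in\mathbb R^2:\ (x+C_i)\cap P\neq\emptyset\ \text{ for all } i\}.
\]
We write $F(\theta)=\area(\oht)$. This function has period $\pi$, and it cannot decrease when points are added. The hull lies in the convex hull of $P$, because every closed half-plane through the origin contains some $C_i$.

\begin{lemma}\label{lem:stable}
Let $P$ lie in a disk of radius $R\ge1$. If the points and the directions $\theta+\varphi_i$ are moved by at most $\eta\le1$, keeping the order of the directions, then the area of the hull changes by $O(knR^2\eta)$. In particular, $F$ is continuous.
\end{lemma}

\begin{proof}
Membership in the hull depends only on the position of $x$ relative to the $kn$ lines through points of $P$ parallel to lines of $\os_\theta$. Inside the concentric disk of radius $2R$, each of these lines sweeps an area $O(R^2\eta)$.
\end{proof}

The \emph{staircase} of a wedge $C$ consists of the points $p\in P$ such that $p+C$ contains no other point of $P$. The points on the staircases of $C_1,\dots,C_{2k}$ are the \emph{vertices} of the hull. Following~\cite{avis}, a point is a \emph{$\Theta$-maximum} if it is on the staircase of some wedge of aperture $\Theta$. Equivalently, it is a vertex of $\oht$ for some $\theta$. Let $P_\Theta$ be the set of these points, and let $h=|P_\Theta|$.

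\begin{observation}\label{obs:maxima}
Suppose that $x+C$ meets $P$, and let $f$ be a linear function that is positive on $C\setminus\{0\}$. A point maximizing $f$ in $P\cap(x+C)$ is on the staircase of $C$. Hence $\oht=\mathcal{OH}_\theta(P_\Theta)$ for every $\theta$.
\end{observation}

\subsection{The area of \boldmath $\oht$}

Let $f_\varphi(x)=x_2\cos\varphi-x_1\sin\varphi$. Given a wedge $C=C(s,t)$ of aperture $\omega=t-s$, we use the coordinates $u=f_s$ and $v=-f_t$. In these coordinates $C$ is the positive quadrant, and the area element is $du\,dv/\sin\omega$. Let $q_1,\dots,q_r$ be the staircase of $C$ by increasing $u$, and so by decreasing $v$. The \emph{overlap region} $Z(s,t)$ is the set of points $x$ such that $x+C$ and $x-C$ are $P$-free, while each of the other two quadrants at $x$ meets $P$. Define
\begin{multline}\label{eq:phi}
\Phi(s,t)=\frac1{\sin\omega}\Bigl(\sum_{j=1}^{r}u(q_j)v(q_j)-\sum_{j=1}^{r-1}u(q_j)v(q_{j+1})
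+\frac{\cos\omega}{2}\bigl(u(q_r)^2+v(q_1)^2\bigr)\Bigr)\\
+\frac12\area(Z(s,t)).
\end{multline}

\begin{lemma}\label{lem:area}
For every $\os$ and $\theta$, we have $F(\theta)=\sum_{i=1}^{2k}\Phi(\theta+\varphi_{i+1},\theta+\varphi_{i+k})$.
\end{lemma}

\begin{proof}
Call a closed half-plane \emph{admissible} if it is bounded by a line of $\os_\theta$. Let $B$ be the set of points $x$ such that $x+H$ meets $P$ for every admissible $H$. This is the polygon circumscribed about $P$ with sides parallel to $\os_\theta$, and it contains $\oht$. Let $U_i$ be the set of $x\in B$ for which $x+C_i$ is $P$-free. If $C_i$ and $C_j$ are neither equal nor opposite, their union contains an admissible half-plane, so $U_i\cap U_j=\emptyset$. Therefore
\[
F(\theta)=\area(B)-\sum_{i=1}^{2k}\area(U_i)+\frac12\sum_{i=1}^{2k}\area(U_i\cap U_{i+k}).
\]

Fix $i$ and use the notation above for $C_i$. The other two quadrants are $\pm D$, where $D=C(\theta+\varphi_i,\theta+\varphi_{i+1})$. Both $C_i\cup D$ and $C_i\cup(-D)$ are admissible, and every admissible half-plane contains $D$ or $-D$. So, if $x+C_i$ is $P$-free, then $x\in B$ if and only if both $x+D$ and $x-D$ meet $P$. It follows that $U_i\cap U_{i+k}$ is the overlap region of $C_i$. It also follows that $U_i$ is the part of $\{u\le u(q_r),\,v\le v(q_1)\}$ above the staircase, so
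\[
\area(U_i)=\frac1{\sin\omega}\sum_{j=1}^{r-1}\bigl(u(q_{j+1})-u(q_j)\bigr)\bigl(v(q_1)-v(q_{j+1})\bigr).
\]
Finally, $u=u(q_r)$ and $v=v(q_1)$ are consecutive supporting lines of $B$. The origin, its projections onto these lines, and their intersection form a quadrilateral of signed area
\[
\frac1{\sin\omega}\Bigl(u(q_r)v(q_1)+\frac{\cos\omega}2\bigl(u(q_r)^2+v(q_1)^2\bigr)\Bigr).
\]
These $2k$ signed areas add up to $\area(B)$. Subtracting $\area(U_i)$ from the $i$th one gives the first line of~\eqref{eq:phi}.
\end{proof}

\subsection{The table of a pivot}\label{sec:table}

A \emph{pivot} is a direction $\nu$; it \emph{serves} the wedges $C(s,t)$ with $s<\nu<t$. Let $p_1,\dots,p_m$ be a point set sorted by decreasing $f_\nu$, that is, from left to right if $\nu$ points upwards. Ties are broken by rotating $\nu$ infinitesimally. We measure directions in $[\nu-\pi,\nu+\pi]$.

Let $a_j<\nu$ be the largest direction of a vector $p_l-p_j$ with $l>j$, and let $b_j>\nu$ be the smallest direction of a vector $p_l-p_j$ with $l<j$. We put $a_m=\nu-\pi$ and $b_1=\nu+\pi$. These are the tangent directions used by Avis et al.~\cite{avis}. They let us find neighbors on a staircase without storing it.

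\begin{lemma}\label{lem:stair}
Let $\nu$ serve $C=C(s,t)$. Then $p_j$ is on the staircase of $C$ if and only if $a_j<s$ and $b_j>t$, and $u$ decreases with the index along the staircase. For any $j$, let $l$ be the first index after $j$ with $b_l>t$, and let $l'$ be the first index with $l'\ge l$ and $a_{l'}<s$. Then $p_{l'}$ is the first staircase point after $p_j$. If $l$ does not exist, there is no such point.
\end{lemma}

\begin{proof}
A later point is in $p_j+C$ exactly when its $u$-coordinate is at least $u(p_j)$. An earlier point is in $p_j+C$ exactly when its $v$-coordinate is at least $v(p_j)$. Moreover, $a_j<s$ says that $u(p_j)$ exceeds all later values of $u$, and $b_j>t$ says that $v(p_j)$ exceeds all earlier values of $v$. This proves the first claim, and shows that no index between $j$ and $l'$ is on the staircase.

The point $p_{l'}$ maximizes $u$ among $p_l,\dots,p_m$. So for $l\le i<l'$ the direction of $p_{l'}-p_i$ is in $[s,\nu)$, which gives $v(p_{l'})>v(p_i)$. Since $v(p_l)$ exceeds all earlier values, so does $v(p_{l'})$. Hence $b_{l'}>t$.
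\end{proof}

The preceding staircase point is found symmetrically. To describe the overlaps, define for $1\le j<m$ the \emph{gap function}
\[
\gamma_j(\varphi)=\max\Bigl\{0,\ \min_{l\le j}f_\varphi(p_l)-\max_{l>j}f_\varphi(p_l)\Bigr\}.
\]
It is piecewise either zero or of the form $f_\varphi(p-q)$. The \emph{critical directions} of $\nu$ are the $a_j$, the $b_j$, and the breakpoints of the $\gamma_j$. The \emph{table} of $\nu$ consists of their sorted list and three arrays: $(a_j)$, $(b_j)$, and the concatenation of the sorted breakpoint lists of the $\gamma_j$. Each breakpoint list ends with the sentinel $\nu+\pi$ and records the formula of every piece.

\begin{lemma}\label{lem:table}
If $\nu$ serves $C(s,t)$, then
\begin{equation}\label{eq:overlap}
\area(Z(s,t))=\frac1{\sin(t-s)}\sum_{j=1}^{m-1}\gamma_j(s)\gamma_j(t).
\end{equation}
The table of $\nu$ has size $O(m)$, and can be built in $O(m\log m)$ time and $O(m)$ space.
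\end{lemma}

\begin{proof}
We have $x\in Z(s,t)$ if and only if the points split into two nonempty parts, one on which both $f_s$ and $f_t$ are larger than at $x$, and one on which both are smaller. Since $f_\nu$ is a positive combination of $f_s$ and $f_t$, the first part is a prefix $p_1,\dots,p_j$. The points $x$ that give a fixed $j$ form a parallelogram of area $\gamma_j(s)\gamma_j(t)/\sin(t-s)$. This proves~\eqref{eq:overlap}.

The set where $\gamma_j>0$ is an intersection of open half-circles containing $\nu$, so it is an arc. Apart from its two ends, a breakpoint $\varphi$ of $\gamma_j$ comes from a directed edge of the convex hull of the prefix or of the suffix. Such an edge determines $\varphi$. It also determines $j$, because the line through it has the prefix on one side and the suffix on the other. Inserting a point into a convex hull creates at most two directed edges, so all prefixes and suffixes together have at most $4m$ distinct edges. There are thus at most $6m$ breakpoints.

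After sorting, four Graham scans give each point pointers to its neighbors on the upper and lower hulls of its prefix and of its suffix. These yield $a_j$ and $b_j$. At $\varphi=\nu$, the function $\gamma_j$ is determined by $p_j$ and $p_{j+1}$. We rotate two parallel supporting lines from this position, once in each sense, following the pointers until the gap closes. Every step finds a breakpoint, so the total work is $O(m)$. It only remains to sort the critical directions.
\end{proof}

\subsection{Computing the \boldmath $\Theta$-maxima}

We use the following case of the partition theorem~\cite{matousek}. Given $m$ points in $\mathbb R^3$ and an integer $s$ with $m^{1/3}\le s<m$, one can partition the points in $O(m\log m)$ time into classes of between $s$ and $2s$ points, each enclosed in a relatively open simplex, so that every plane crosses $O((m/s)^{2/3})$ simplices. A plane \emph{crosses} a simplex, or its class, if it meets the simplex without containing it. An affine function has constant sign on any class that its zero plane does not cross.

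\begin{lemma}\label{lem:maxima}
The set $P_\Theta$ can be computed in $O(\mu n\log h)$ time and $O(n)$ space.
\end{lemma}

\begin{proof}
If $\Theta<2\pi/n$, every point sees an angular gap larger than $\Theta$, and $P_\Theta=P$. So assume $\Theta\ge2\pi/n$, in which case $\mu=\pi/\Theta$. Given $H\ge2$ with $H^{60}\le n$, we show how to find $P_\Theta$ or report that $h>H$, in $O(n\log H)$ time.

Lift every point $x$ to $(x_1,x_2,|x|^2)$. Divide $P$ into groups of between $H^{30}$ and $2H^{30}$ points, and partition each group with $s=H^{15}$. This takes $O(n\log H)$ time and, as the groups have size $O(\sqrt n)$, linear space. There are $O(n/H^{15})$ classes, and those crossed by any one plane contain $O(n/H^5)$ points.

We grow a set $S\subseteq P_\Theta$, initially empty. A point $x\in P\setminus S$ is \emph{exposed} if some closed wedge $x+C$ of aperture $\Theta$ is $S$-free. If no point is exposed, then $S=P_\Theta$. For $S\ne\emptyset$, the point $x$ is exposed exactly when there is a $p\in S$ such that, for all $q\in S$, the counterclockwise angle from $p-x$ to $q-x$ is outside $(0,\Theta]$. This angle lies in $(0,\Theta]$ if and only if
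\[
\det(p-x,q-x)>0\quad\text{and}\quad \langle p-x,q-x\rangle\sin\Theta-\det(p-x,q-x)\cos\Theta\ge0 .
\]
Both expressions are affine in the lifted point. So, while $|S|\le H$, being exposed depends only on the position of the lifted point relative to $O(H^2)$ planes, and can be tested in $O(H^2)$ time. It suffices to test the $O(n/H^3)$ points of the crossed classes, and one point outside $S$ from each other class. In $O(n/H)$ time we thus find an exposed point $x$ and its wedge $x+C$, if there is one.

Next we maximize over $P\cap(x+C)$ a function $f$ as in Observation~\ref{obs:maxima}. Inspect the classes crossed by the two lines bounding $x+C$, viewed as vertical planes, and one point from each other class. Let $y$ be the best point of $x+C$ found. Any better point lies in a class crossed by the line $f=f(y)$, so we also inspect these classes. In $O(n/H^5)$ time we obtain a $\Theta$-maximum outside $S$, and we add it to $S$. After at most $H+1$ rounds, which take $O(n)$ time in total, either $S=P_\Theta$ or $|S|>H$.

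Run this procedure for $H=2,4,16,\dots$, squaring $H$ each time, until it succeeds or $H^{60}>n$. The total time is $O(n\log h)$. If it never succeeds, then $\log n=O(\log h)$ and we proceed as in~\cite{avis}. Take $O(\mu)$ pivots with consecutive ones at most $\Theta/2$ apart. A point is a $\Theta$-maximum if and only if $b_j-a_j>\Theta$ holds for it in one of their tables. Building the tables one at a time takes $O(\mu n\log n)$ time and $O(n)$ space.
\end{proof}

\subsection{Finding the value of \boldmath $\theta$ for which $\oht$ has minimum area}

From now on we replace $P$ by $P_\Theta$. By~\eqref{eq:phi} and~\eqref{eq:overlap}, each summand in Lemma~\ref{lem:area} is piecewise a quadratic form in $(\cos\theta,\sin\theta)$. To \emph{sweep} a family of wedges is to report the three coefficients of the sum of their forms at $\theta=0$, and then the changes of these coefficients in order of increasing $\theta$.

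We describe the sweeps for generic inputs, in which a given angle aligns at most one pair of points, or one pivot, with a line of $\os_\theta$. Other inputs are handled by symbolic perturbation~\cite{yap}. This applies because the sweeps branch on signs of polynomials of constant degree, and the resulting formulas remain valid in the limit by Lemma~\ref{lem:stable}.

A wedge is \emph{wide} if its aperture is at least $\frac\pi2$, and \emph{narrow} otherwise. Since $\alpha_1+\dots+\alpha_k=\pi$, at most two wedges are narrow, and they have aperture $\Theta$.

\subsubsection{The wide wedges}

While a rotating wedge $C(s,t)$ is served by a pivot, its form changes only when $s$ or $t$ passes a critical direction. There are two types of \emph{events}.
\begin{itemize}
\item When $s$ passes $a_j$ or $t$ passes $b_j$, the point $p_j$ may enter or leave the staircase. This changes $O(1)$ terms of~\eqref{eq:phi}, which are determined by $p_j$ and its neighbors on the staircase.
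\item When one of $s,t$ passes a breakpoint of $\gamma_j$, one term of~\eqref{eq:overlap} changes. To update it we need the piece of $\gamma_j$ that contains the other one.
\end{itemize}
By Lemma~\ref{lem:stair}, an event is handled with $O(1)$ \emph{searches} of the following type: given an index in an array of the table, find the nearest index on a given side whose entry is above (or below) the threshold $s$ or $t$. These searches do not depend on the answers obtained at other events, so we can postpone them and answer them in batches.

\begin{lemma}\label{lem:wide}
The wide wedges have $O(kh)$ events, and can be swept in $O(h\log h+kh\log\min\{k,h\})$ time and $O(h+k)$ space.
\end{lemma}

\begin{proof}
Build the tables of five pivots, with consecutive ones less than $\frac\pi2$ apart. A wide wedge keeps its pivot until $s$ reaches it. It then moves to the next pivot, which is already in its interior. The initial coefficients take $O(h)$ time per wedge.

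All events and changes of pivot occur at angles $c-\varphi_i$, where $c$ is one of the $O(h)$ critical directions or pivots. These angles can be seen as $2k$ cyclically sorted lists, or as $O(h)$ cyclically sorted lists. A heap therefore enumerates them in order in $O(\log\min\{k,h\})$ time each. During the enumeration we keep the rank of each direction $\theta+\varphi_i$ in each of the five sorted lists. This direction bounds two wedges, so in constant time we know which events occur and the ranks of their thresholds.

We collect the events in $O(k)$ batches of at most $h$. Consider the searches of a batch that ask for the next entry above a threshold in a given array. Bucket sort them by the rank of the threshold. Then delete the entries of the array in increasing order, merging each deleted position with its right neighbor in a union-find structure. A search becomes a find operation, performed when exactly the entries below its threshold have been deleted. The other types of search are symmetric. We need two rounds, since in Lemma~\ref{lem:stair} the second search starts where the first one ends. By the standard bounds for union-find~\cite{tarjan}, a batch takes $O(h\log\log(h+2))$ time and $O(h)$ space.

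Finally, $k\log\log(h+2)=O(\log h+k\log\min\{k,h\})$, as is seen by distinguishing whether or not $k\le\sqrt{\log h}$.
\end{proof}

\subsubsection{The narrow wedges}

\begin{lemma}\label{lem:narrow}
A narrow wedge has $O(\mu h)$ events, and can be swept in $O(\mu h\log h)$ time and $O(h)$ space.
\end{lemma}

\begin{proof}
Suppose first that $\pi/\Theta\le h$. We use $O(\mu)$ pivots at most $\Theta/2$ apart, and store only the table of the current one. Each pivot has $O(h)$ events, which are handled as above in $O(h\log h)$ time, including the construction of the table.

Otherwise $\mu\ge h$. We keep the points sorted by decreasing $f_s$ and by decreasing $f_t$, with a heap holding the next swap of each adjacent pair. There are $O(h^2)$ swaps. Let $\sigma(j)$ be the position in the second order of the $j$th point of the first order. The staircase consists of the left-to-right maxima of $\sigma$. As in the proof of Lemma~\ref{lem:table}, the overlap region has one parallelogram for each $j<h$ with $\max_{l\le j}\sigma(l)=j$. Its area is the product of the $j$th gaps in the two orders, divided by $\sin\Theta$.

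A swap at positions $j,j+1$ of either order changes two values of $\sigma$. Only the two swapped points can enter or leave the staircase, and only the parallelograms $j-1$, $j$, and $j+1$ can change. A binary tree storing range maxima of $\sigma$ finds the affected terms in $O(\log h)$ time.
\end{proof}

\subsubsection{The search algorithm}

\begin{enumerate}
\item \textbf{Discard the points that are never vertices.} Compute $P_\Theta$ by Lemma~\ref{lem:maxima}.

\item \textbf{Sweep the wedges.} Run the sweeps of Lemmas~\ref{lem:wide} and~\ref{lem:narrow} side by side, always taking the earliest pending change, and maintain the coefficients of $F$. Between consecutive changes $F(\theta)=c_0+c_1\cos2\theta+c_2\sin2\theta$. Optimize this expression on the closed interval in constant time, and keep the best angle found.

\item \textbf{Report the hull.} For the best angle, read the staircase of each wide wedge from a table in $O(h)$ time, and compute those of the narrow wedges by sorting.
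\end{enumerate}

Correctness follows from Observation~\ref{obs:maxima} and Lemmas~\ref{lem:stable} and~\ref{lem:area}. There are at most three sweeps, and changes are discarded once they have been used. Adding the costs gives our main result.

\begin{theorem}\label{thm:main}
For any set $\os$ of $k$ lines, the area of $\oht$ is a function of $\theta$ with $O((k+\mu)h)$ pieces. An angle that minimizes (or maximizes) it can be computed, together with the area and the staircases of the corresponding hull, in $O(\mu n\log h+kh\log\min\{k,h\})$ time and $O(n+k)$ space.
\end{theorem}

\section{Rectilinear hull of a point set}\label{sec:rh}

For two perpendicular lines we have $k=\mu=2$, so Theorem~\ref{thm:main} gives $O(n\log h)$ time. We now show that this is optimal. We use the theorem of Ben-Or~\cite{benor}: an algebraic computation tree that accepts a subset of $\mathbb R^m$ with $N$ connected components has depth at least $c\log N-c'm$, for absolute constants $c,c'>0$.

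\subsection{Points in convex position}

The following formula holds for any $\os$, and we will use it again in Section~\ref{sec:ov}. Suppose that $P$ lies on the boundary of its convex hull $K$, and call the segments between consecutive points \emph{edges}. For an edge $e$ of direction $\psi_e$, let $\triangle_e(\theta)$ be the triangle on the inner side of $e$ whose other sides are parallel to the two consecutive lines of $\os_\theta$ enclosing $\psi_e$. Its area is $|e|^2g(\psi_e-\theta)$, where
\begin{equation}\label{eq:g}
g(x)=\frac{\sin(x-\varphi_i)\sin(\varphi_{i+1}-x)}{2\sin\alpha_i}\qquad\text{for }\varphi_i\le x\le\varphi_{i+1}.
\end{equation}
For $x$ in the interior of $K$, a wedge $x+C_i$ meets the boundary of $K$ in an arc. The wedge is $P$-free exactly when this arc lies in the relative interior of one edge. So $x$ is outside the hull exactly when it is interior to some $\triangle_e(\theta)$.

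\begin{observation}\label{obs:convex}
If the triangles lie in $K$ and have disjoint interiors, then
$F(\theta)=\area(K)-\sum_e|e|^2g(\psi_e-\theta)$.
\end{observation}

Inside $K$, only triangles cut by opposite wedges can overlap. For equal wedges this is because the arc determines the edge, and for the remaining pairs it was shown in the proof of Lemma~\ref{lem:area}. In the rectilinear case $g(x)=\frac14|\sin2x|$. The triangle $\triangle_e(\theta)$ then lies in the half-disk with diameter $e$, and is cut by the quadrant that contains the outer normal of $e$.

\subsection{The dependence on \boldmath $h$}

\begin{theorem}\label{thm:rh}
The hull $\rcht$ of minimum (or maximum) area can be computed in $O(n\log h)$ time and $O(n)$ space. For $12\le h\le n$, every algebraic computation tree that computes the minimum area makes $\Omega(n\log h)$ steps on some input with at most $h$ $\frac\pi2$-maxima.
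\end{theorem}

\begin{proof}
It remains to prove the lower bound. Let $m=\lfloor\min\{h,n/2\}/4\rfloor$, and take the $4m$ integer points on the boundary of $[0,m]^2$. We may assume $m\ge3$. Opposite quadrants cut opposite sides of the square, so Observation~\ref{obs:convex} gives $F(\theta)=m^2-m|\sin2\theta|$. The only minimizer modulo $\frac\pi2$ is $\frac\pi4$. Add $n-4m$ points $(x_l,y_l)$, where the $y_l\in(0,\frac12)$ are distinct constants and the $x_l$ are the input.

Call an input \emph{special} if all $x_l$ are in $\{1,\dots,m-1\}$. Each added point then lies outside all the closed half-disks, so it sees every edge at an angle less than $\frac\pi2$ and is not a maximum. Thus there are $4m\le h$ maxima, and the minimum area is $m^2-m$. If instead some $x_l\in(1,m-1)$ is a half-integer, that point is interior to a triangle $\triangle_e(\frac\pi4)$. Then $F(\frac\pi4)$ strictly increases, and the minimum exceeds $m^2-m$, wherever the other points are.

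Suppose that a tree makes at most $T$ steps on every special input. Cut it at depth $T$, and accept if it has returned $m^2-m$. Every special input is accepted, while every path between two of them contains a rejected input. The accepted set therefore has at least $(m-1)^{n/2}$ components, and $T=\Omega(n\log h)$ once $m$ exceeds a constant. For smaller $m$, it suffices to note that every $x_l$ must be read.
\end{proof}

One might hope for a bound in terms of the size of the optimal hull alone. The next result rules this out.

\begin{theorem}\label{thm:seven}
Every algebraic computation tree that computes the minimum area of $\rcht$ makes $\Omega(n\log n)$ steps on some input for which all optimal hulls have seven vertices.
\end{theorem}

\begin{proof}
Start with a regular hexagon with unit sides. Adjacent edges are never cut by opposite quadrants, and non-adjacent edges have disjoint half-disks, so Observation~\ref{obs:convex} applies. Modulo $\frac\pi2$, the angles split into three intervals $I_i=[\theta_i-\frac\pi{12},\theta_i+\frac\pi{12}]$, on which $F(\theta_i+x)=c-\cos2x$ for a common constant $c$. At $\theta_i$ some edge $e_i$ has an isosceles triangle. Its apex is outside the half-disks of the other edges, and belongs to $\triangle_{e_i}(\theta)$ only for $\theta=\theta_i$.

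Add a point $y_i$ on the axis of this triangle, inside it and at a small distance $\zeta_i$ from the apex. This point is a vertex only in a small interval around $\theta_i$. There, $\triangle_{e_i}(\theta)$ is replaced by the triangle spanned by $e_i$ and $y_i$, together with right triangles on its two other sides. By symmetry $F(\theta_i+x)=c_i-c_i'\cos2x$ in that interval, with $c_i'\ge\frac34$. So $\theta_i$ is still the unique minimizer in $I_i$, and $F(\theta_i)$ has grown by $\zeta_i^2/2$.

Now replace $y_2$ by the endpoints of a short segment $S$, centered at $y_2$ and parallel to $e_2$, and by $m=n-10$ input points on $S$. Let $\Lambda$ be the sum of the squared lengths of the $m+1$ pieces of $S$. By Lemma~\ref{lem:stable}, if $S$ is short enough, all minimizers in $I_2$ lie in a fixed neighborhood of $\theta_2$ in which $S$ is interior to $\triangle_{e_2}(\theta)$. In this neighborhood all the points on $S$ are consecutive on a staircase, so
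\[
F(\theta_2+x)=F_S(x)-\tfrac14\Lambda\cos2x,
\]
where $F_S$ does not depend on the input. The minimum over $I_2$ is thus a strictly decreasing function of $\Lambda$.

Evenly spaced points have $\Lambda=|S|^2/(m+1)$, whereas $\Lambda\ge|S|^2/m$ if a piece has length zero. Fix $\Lambda_0$ strictly between these values, and let $A$ be the minimum over $I_2$ for $\Lambda=\Lambda_0$. Choose $\zeta_1=\zeta_3$ so that $F(\theta_1)=F(\theta_3)=A$. The minimum area equals $A$ if and only if $\Lambda\le\Lambda_0$. For the $m!$ evenly spaced inputs the only optimal angles are $\theta_1$ and $\theta_3$, where the hull has seven vertices. Along any path between two of these inputs some piece shrinks to zero, so $\Lambda$ exceeds $\Lambda_0$. Cutting the tree as in the previous proof gives the bound $\Omega(n\log n)$.
\end{proof}

\section{The dependence on \boldmath $k$ and $\Theta$}\label{sec:ov}

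An instance of \emph{Orthogonal Vectors} consists of $N$ vectors $\bu_a$ and $M$ vectors $\bv_b$ in $\{0,1\}^d$. The question is whether
$w=\min_{a,b}\langle\bu_a,\bv_b\rangle$
is zero. The \emph{Orthogonal Vectors Hypothesis} states that, for $M=N$ and $d=\lceil\log^2N\rceil$, no word RAM algorithm decides this in $O(N^{2-c})$ time with $c>0$. It follows from the Strong Exponential Time Hypothesis~\cite{williams}. By cutting one list into blocks, it also excludes time $O((NM)^{1-c})$ for $M=\lceil N^\gamma\rceil$ and $d=O(\log^2N)$, for every fixed $\gamma>0$.

Put $Q=NMd$; the notation $o(\cdot)$ refers to $N,M\to\infty$. We say that $P$ and $\os$ \emph{encode} the instance if
\begin{equation}\label{eq:encode}
\min_\theta F(\theta)=F_0+\xi\,(w+o(1)),
\end{equation}
where $\xi\ge Q^{-O(1)}$, all coordinates are bounded by $Q^{O(1)}$, and $P,\os,F_0,\xi$ can be computed to $O(\log Q)$ bits in $(N+M)d\log^{O(1)}Q$ time. Both constructions below are given by explicit formulas, so only~\eqref{eq:encode} needs proof.

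\subsection{Many lines}

\begin{lemma}\label{lem:many}
Every instance is encoded by $O(Nd)$ points in convex position and $O(Md)$ lines with $\Theta>\frac\pi2$.
\end{lemma}

\begin{proof}
By repeating vectors, we may assume that $N$ is a power of $2$ and $M$ is a power of $3$. Put
\[
\tau=\frac{\pi}{NM},\qquad \delta=Q^{-4},\qquad \rho=4d\delta,\qquad \eps=Q^{-8}.
\]

\paragraph{The construction.}
For each $b$, take the lines of directions $\frac{\pi b}M+2l\delta$, for the integers $|l|\le2d$. For each $t\in\{1,\dots,d\}$ with $\bv_b[t]=1$, add the directions $\frac{\pi b}M\pm(4t-1)\delta$. We call the interval $[\frac{\pi b}M-\rho,\frac{\pi b}M+\rho]$ the \emph{cluster} of $b$.

For each $a$, take a \emph{long} segment of length $1$ and direction $\frac{\pi a}N$, and $2d$ \emph{short} segments of length $\sqrt\eps$ and directions
\[
\frac{\pi a}N+\frac\tau2\pm(4t-3+2\bu_a[t])\,\delta,\qquad t=1,\dots,d.
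\]
Center all the segments at the origin. Let $K$ be their Minkowski sum, and let $P$ be its vertex set. Each segment appears twice as an edge of $K$.

The polygon $K$ is within distance $o(1)$ of a regular $2N$-gon with unit sides. So the triangle spanned by the origin and any edge $e$ has base angles at least $\frac\pi6$. It therefore contains $\triangle_e(\theta)$, whose base angles are at most $\frac\pi M$. By Observation~\ref{obs:convex},
\[
F=\area(K)-2(G_0+\eps G_1),
\]
where $G_0(\theta)$ and $G_1(\theta)$ are the sums of $g(\psi-\theta)$ over the long and the short directions $\psi$, respectively. By~\eqref{eq:g}, the function $g$ is $\frac12$-Lipschitz. Outside the clusters it is even, has period $\frac\pi M=N\tau$, and satisfies $-M\le g''\le-1$.

\paragraph{The long edges.}
The long directions are $aM\tau$, and $aM$ runs through all residues modulo $N$. So, at distance at least $\rho$ from $\tau\mathbb Z$, we have $G_0(\theta)=\sum_{r=0}^{N-1}g(r\tau-\theta)$. On this set $G_0$ is even and $\tau$-periodic, and $G_0''\le-N$. Call the angles in $\frac\tau2+\tau\mathbb Z$ \emph{slots}. Then $G_0$ has the same value $\Gamma_0$ at all slots, and its derivative vanishes there. If $x$ is the distance from $\theta$ to the nearest slot, it follows that $G_0(\theta)\le\Gamma_0-\frac N2x^2$ for $x\le\frac\tau2-\rho$. For the remaining angles, the Lipschitz bound and $\rho=o(\tau^2)$ give
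\[
G_0(\theta)\le\Gamma_0-\tfrac N2\bigl(\tfrac\tau2-\rho\bigr)^2+\tfrac N2\rho\le\Gamma_0-\tfrac{\tau^2}4 .
\]
Hence $G_0(\theta)\le\Gamma_0-x^2$ for all $\theta$. The function $G_1$ is $Nd$-Lipschitz, and $\eps Ndx-x^2\le(\eps Nd)^2=o(\eps\delta)$. Therefore
\[
\max_\theta\,(G_0+\eps G_1)=\Gamma_0+\eps\max_{\text{slots}}G_1+o(\eps\delta).
\]

\paragraph{The short edges.}
At the slot $\theta=\frac\tau2+r\tau$, the values $\psi-\theta$ for the short segments of $a$ form $d$ pairs, symmetric about the center $(aM-r)\tau$ and within $\rho$ of it. As $a$ varies, these centers run through all multiples of $\tau$ modulo $N\tau$. So exactly one $a$ has its center at the center of a cluster $b$, and $r=aM-bN$ realizes any given pair $(a,b)$.

For this $a$, the two values of coordinate $t$ are directions of lines if $\bu_a[t]=\bv_b[t]=1$, and then $g=0$. Otherwise they are midpoints of gaps of size $2\delta$, where $g=\frac14\tan\delta$. For every other $a$, all the values lie between the same two consecutive clusters. Each pair then contributes twice the value of $g$ at the center, with an error of at most $M\rho^2$. As $NdM\rho^2=o(\delta)$, we obtain
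\[
G_1(\theta)=\Gamma_1-\tfrac12\langle\bu_a,\bv_b\rangle\tan\delta+o(\delta),\qquad
\Gamma_1=\tfrac d2\tan\delta+2d\sum_{l=1}^{N-1}g(l\tau).
\]
This proves~\eqref{eq:encode} with $F_0=\area(K)-2\Gamma_0-2\eps\Gamma_1$ and $\xi=\eps\tan\delta$.
\end{proof}

\subsection{Two lines forming a small angle}

Let $\os$ consist of the directions $0$ and $\Theta<\frac\pi2$. A pair of points $p,q$ is \emph{active} if its direction $\psi$ lies in $[\theta,\theta+\Theta]$ modulo $\pi$. It is then the diagonal of a parallelogram with sides parallel to $\os_\theta$. This parallelogram lies in the disk with diameter $\overline{pq}$, and its area is
\begin{equation}\label{eq:par}
|pq|^2\,\frac{\sin(\psi-\theta)\sin(\theta+\Theta-\psi)}{\sin\Theta}
=|pq|^2\,\frac{\cos(2\psi-2\theta-\Theta)-\cos\Theta}{2\sin\Theta}.
\end{equation}
Both narrow wedges at a point $x\notin P$ meet $P$ if and only if $x$ lies in the parallelogram of an active pair.

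\begin{lemma}\label{lem:two}
Every instance with $M\le N$ is encoded by $O(Nd)$ points and two lines with $\Theta=\frac1{100M}$.
\end{lemma}

\begin{proof}
Put $\kappa=Q^{-1}$ and $\eps=Q^{-5}$, and take the indices of the $\bv_b$ modulo $M$. For each integer $j$ with $2M\le j<3M$, the \emph{window} $J_j$ is the set of acute angles $\theta$ such that
\[
M\cot(\theta+\Theta)=j-\eps z,\qquad 0\le z\le N.
\]
Let $\theta_j$ be its left endpoint, where $z=0$. The angles $\theta_j$ are at least $10\Theta$ apart, and the windows have length $O(\eps N)=o(\Theta)$. In a window, active pairs have slopes between $\frac13-o(1)$ and $\frac12+o(1)$. We build three kinds of gadgets, and then place them so that they do not interact.

\paragraph{The combs.}
For each $t\in\{1,\dots,d\}$ and each sign $\sigma=\pm1$, a \emph{comb} consists of the points
\begin{align*}
&\bigl(a+\eps(a-\tfrac12+2\sigma\kappa\,\bu_a[t]),\ 0\bigr), && a=1,\dots,N,\\
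&\bigl(b-\eps\sigma\kappa(2\bv_b[t]-1),\ M\bigr), && b=1,\dots,N+3M.
\end{align*}
The horizontal offset of the pair $(a,b)$ is $b-a-\eps z_{ab}$, where
\[
z_{ab}=a-\tfrac12+\sigma\kappa\,(2\bu_a[t]+2\bv_b[t]-1).
\]
In the window $J_j$, the narrow wedge at a bottom point meets the top line in the offsets $[j-\eps z,\,j-\eps z+W]$, where $W=M(\cot\theta-\cot(\theta+\Theta))\in[\frac1{25},\frac18]$. So the active pairs are those with $b=a+j$ and $z_{ab}\le z$. Their parallelograms are disjoint, since the bottom points are more than $W$ apart. With $D=\eps(z-z_{ab})$, the parallelogram of $(a,b)$ has area $MD(W-D)/W=MD\,(1+O(\eps N))$.

Write $z=a-\frac12+y$ with $1\le a\le N$ and $|y|\le\frac12$. Put
\[
\lambda_t=\kappa\,\bigl|2\bu_a[t]+2\bv_{a+j}[t]-1\bigr|=\kappa\,\bigl(1+2\bu_a[t]\bv_{a+j}[t]\bigr).
\]
For the two combs of coordinate $t$, the sum of $D/\eps$ over the active pairs is
\[
\sum_{a'<a}2(a-a'+y)+\max\{y-\lambda_t,0\}+\max\{y+\lambda_t,0\}
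=z^2-\tfrac14-y^2+\max\{\lambda_t,|y|\}.
\]
Since $\eps N^3d=o(\kappa)$, the total area contributed by the combs is
\begin{equation}\label{eq:combs}
M\eps\bigl(dz^2-\tfrac d4+E(y)+o(\kappa)\bigr),\qquad E(y)=\sum_{t=1}^d\max\{\lambda_t,|y|\}-dy^2 .
\end{equation}
We have $E(0)=\kappa(d+2\langle\bu_a,\bv_{a+j}\rangle)$. For $|y|\le4\kappa$ we have $E(y)\ge E(0)-16d\kappa^2=E(0)-o(\kappa)$. For $4\kappa\le|y|\le\frac12$ we have $E(y)=d|y|(1-|y|)\ge3d\kappa\ge E(0)$. Every pair of vectors occurs for some $a$ and $j$. So the minimum of $E$ over all windows is $\kappa(d+2w+o(1))$, and such a value is attained with $y=0$.

\paragraph{Cancelling the quadratic term.}
Let $\beta_j=(M^2+j^2)/M\in[5M,10M]$ and $A_j=Md\beta_j^2/(2\eps)$. For $\theta=\theta_j+x\in J_j$ we have $\eps z=\beta_jx\,(1+O(\eps N))$, and hence
\[
A_j(1-\cos2x)=M\eps\,(dz^2+o(\kappa)).
\]
Let $A=A_{2M}$, so that $A\le A_j\le4A$. Define $\eta_j\ge0$ and $\ell_j>0$ by
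\[
\frac{\cos\Theta}{\cos2\eta_j}=1-\frac A{A_j}(1-\cos\Theta),\qquad \ell_j^2=\frac{A_j\sin\Theta}{\cos2\eta_j}.
\]
The first equation has a solution with $(2\eta_j)^2\le(\frac34+o(1))\Theta^2$. Take two gadgets, each a pair of points at distance $\ell_j$, with directions $\theta_j+\frac\Theta2\pm\eta_j$. They are active throughout $J_j$ and in no other window. By~\eqref{eq:par}, in $J_j$ they contribute
\begin{equation}\label{eq:cancel}
\frac{\ell_j^2}{\sin\Theta}(\cos2\eta_j\cos2x-\cos\Theta)=A(1-\cos\Theta)-A_j(1-\cos2x).
\end{equation}
This cancels the term $dz^2$ in~\eqref{eq:combs}, and leaves a constant that does not depend on $j$.

\paragraph{Excluding the other angles.}
Let $J_j'\subset J_j$ be given by $\frac14\le z\le N-\frac14$; it contains all the angles of $J_j$ with $y=0$. Modulo $\pi$, the complement of the $J_j'$ consists of $M$ arcs longer than $\Theta$. Cover each arc by intervals $[\psi-\Theta,\psi]$ contained in its closure, with consecutive intervals shifted by at most $\Theta/2$. This takes $O(M)$ intervals in total. For each of them, take as a gadget a pair of points at distance $L=Q^8$ in direction $\psi$.

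These pairs contribute nothing in the $J_j'$. An angle outside all windows is at distance at least $\zeta=\eps/(50M)$ from every $J_j'$, so it lies in one of the intervals at distance at least $\zeta$ from both ends. By~\eqref{eq:par}, the corresponding parallelogram has area at least $L^2\zeta/4\ge Q^{10}/200$. This exceeds the sum of~\eqref{eq:combs} and~\eqref{eq:cancel}, which is $O(Q^8)$.

\paragraph{Placing the gadgets.}
Every gadget has diameter at most $L$. Translate the $i$th one so that one of its points is $(100iL,0)$. Parallelograms of different gadgets are then disjoint. A pair of points from different gadgets has slope at most $\frac1{49}$ in absolute value, so it is not active in any window.

Finally add the points $(\pm R,0)$ and $(0,\pm R)$, where $R$ is $100$ times the radius of a disk around the origin that contains all gadgets and their parallelograms. From any point of the disk, these four points are seen within one degree of the four axis directions. Thus both wide wedges at that point meet $P$, for every $\theta$. Moreover, no pair involving one of the four points is active in a window.

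It follows that the hull always contains the parallelograms of the active pairs of every gadget, and that in the windows $F$ is exactly the sum of their areas. The minimum is therefore attained in a window. Equations~\eqref{eq:combs} and~\eqref{eq:cancel} give~\eqref{eq:encode} with $F_0=A(1-\cos\Theta)+M\eps d(\kappa-\frac14)$ and $\xi=2M\eps\kappa$. The number of points is $2d(2N+3M)+O(M)=O(Nd)$.
\end{proof}

\subsection{The lower bounds}

For $d=1$, both constructions give an area function with at least $NM$ corners. In the first they occur at the multiples of $\tau$, where a long edge becomes parallel to a line. In the second they occur whenever a pair of a comb becomes active in a window. So both terms in the number of pieces in Theorem~\ref{thm:main} are needed, without any hypothesis.

For the running time, fix $\gamma>0$ and $0<c<\gamma$, and take $M=\lceil N^{\gamma-c/2}\rceil$ and $d=O(\log^2N)$. Lemma~\ref{lem:many} gives $n=N^{1+o(1)}$ points and $k\le n^\gamma$ lines. If $\gamma\le1$, Lemma~\ref{lem:two} gives $n=N^{1+o(1)}$ points and two lines with $\Theta\ge n^{-\gamma}$. By Lemma~\ref{lem:stable}, we can round the points and the direction vectors to $O(\log n)$ bits while keeping~\eqref{eq:encode}. Knowing the minimum area within $\xi/4$ then tells whether $w=0$. An algorithm running in $O(n^{1+\gamma-c})$ time would decide this in time smaller than $NM$ by a polynomial factor, including the construction. We have proved the following.

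\begin{theorem}\label{thm:ov}
Assume the Orthogonal Vectors Hypothesis, and let $\gamma,c>0$. No word RAM algorithm computes $\min_\theta\area(\oht)$ in $O(n^{1+\gamma-c})$ time for either of the following classes of inputs:
\begin{enumerate}
\item $k\le n^\gamma$ and $\Theta\ge\frac\pi2$;
\item $k=2$ and $\Theta\ge n^{-\gamma}$, where $\gamma\le1$.
\end{enumerate}
This holds even if the coordinates have $O(\log n)$ bits and an additive error $n^{-C}$ is allowed, for a suitable constant $C=C(\gamma)$.
\end{theorem}

\end{document}
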